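\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}
\title{\bf Short Data Combinations for Any Order in LISA Spacecraft Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-delay interferometry removes laser noise from LISA data by synthesizing
equal-arm interferometers out of one-way phase measurements. In the published
construction, each further order of cancellation in the spacecraft motion
doubles the number of measurements. We construct Michelson- and Sagnac-type
combinations of generation $n$, valid for arbitrary smooth motion, that contain
at most $\exp[(1+o(1))\ln^2 n/\ln\ln n]$ measurements. They are synthesized
equal-arm interferometers, and in the stationary limit they have the
gravitational wave sensitivities of the usual combinations. For uniformly
changing arms we show that $n^{2+o(1)}$ measurements are necessary and
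sufficient. This number still suffices if accelerations and higher derivatives
are included to any fixed degree in the flexing amplitude. For Keplerian orbits
a polynomial number cancels every term below order $n$.
\end{abstract}

\maketitle

The three spacecraft of the Laser Interferometer Space Antenna (LISA) will
detect gravitational waves (GWs) by comparing the phases of laser beams sent
along the sides of a large triangle. The sides are unequal, so laser noise
dominates every measurement. Time-delay interferometry (TDI) removes this noise
by adding and subtracting time-shifted copies of the data \cite{TA,AET,LRR}.

The first TDI combinations assumed a stationary array, and the rotation and
flexing of the orbits spoil their cancellation \cite{Sh,CH}. Shaddock, Tinto,
Estabrook and Armstrong \cite{STEA} found a 16-link Michelson combination,
$X_1$, which cancels the noise through first order in the velocities. They also
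analyzed a 12-link Sagnac combination, $\alpha_1$, and interpreted both as
synthesized equal-arm interferometers. Vallisneri \cite{V} extended this picture
to closed paths that run both forward and backward in time. Many
second-generation combinations have been found
\cite{TEA,V,DNV,MVV,W,Q,TDM}. Tinto and Dhurandhar \cite{TD} reached every
generation $n$ by repeatedly doubling the two beams. Their Michelson combination
has $2^{n+2}$ links, and we know of no published TDI family whose length grows
less than exponentially.

In this paper we first give an operation that multiplies the order of
cancellation by a large factor while keeping the GW response. Iterating it
produces a Michelson combination of generation $n$ whose number of links is
\begin{equation}
N \le \exp\left[(1+o(1))\,\frac{\ln^2 n}{\ln\ln n}\right] .
\label{main}
\end{equation}
We then show that the least possible number is $n^{2+o(1)}$ for constant
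arm-length rates, and that a polynomial number suffices for Keplerian orbits.
Finally, we carry the results over to the Sagnac combinations.

The closest mathematical precedent is the work of Dud\'{\i}k and Schulman
\cite{DS} on reconstructing strings from their subsequences. They used recursive
substitution into patterns found by counting, and we borrow that idea. As
explained below, their theorem implies a bound $\exp[O(\ln^2 n)]$ for TDI,
although to our knowledge this has not been pointed out. The further factor
$\ln\ln n$ in equation (\ref{main}) comes from an extrapolation step that uses
time advancements.

We label the six links $e=1,2,3,1',2',3'$ as in \cite{STEA}, and take $c=1$.
The light times $L_e(t)$ are arbitrary smooth functions with
$\sup|\dot L_e|<1$. The delay operators
$D_e\Psi(t)=\Psi(t-L_e(t))$ then have inverses, which are advancements. The
intra-spacecraft metrology reduces the problem to one with a single laser phase
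$p_i$ on each spacecraft \cite{LRR}. The corrected measurement $\eta_e$, made at
spacecraft $i$ on the beam from $j$, contains the laser noise $D_ep_j-p_i$,
together with the GW signal and the secondary noises.

A path is a string of letters $e$ and $e^{-1}$. The letter $e$ takes us from
the receiver of that link to its transmitter, and $e^{-1}$ takes us the other
way. We write $|w|$ for the number of letters, or links, in a path $w$. Its
delay operator and its data combination are defined by
\begin{equation}
D_{uv}=D_uD_v ,\quad \eta_{uv}=\eta_u+D_u\eta_v ,\quad
D_{e^{-1}}=D_e^{-1},\quad \eta_{e^{-1}}=-D_e^{-1}\eta_e .
\label{path}
\end{equation}
Thus $\eta_w$ is a sum of $|w|$ time-shifted measurements with signs $\pm1$.
A {\it loop} is a path from spacecraft 1 to itself. The laser noise in a loop
telescopes to
\begin{equation}
(D_w-1)\,p_1=p_1(t-\Delta_w(t))-p_1(t),
\end{equation}
where $\Delta_w$ is the path mismatch of the synthesized interferometer.
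Advancements cause no difficulty, since the whole combination can be delayed.

To expand in the motion we put $L_e(t)=\ell_e(\xi)$, with $\xi=\epsilon t$.
On functions of $\xi$,
\begin{equation}
D_e=\sum_{k\ge0}\frac{(-\epsilon\ell_e)^k}{k!}\,\partial_\xi^k ,\qquad
D_w=\sum_{k\ge0}\frac{(-\epsilon\Delta_w)^k}{k!}\,\partial_\xi^k ,\qquad
\epsilon\Delta_w=\xi-D_w\xi .
\label{expand}
\end{equation}
We treat these as formal power series in $\epsilon$; a bound on the remainder
is given later. The coefficient of $\epsilon^j$ in $\Delta_w$ is a polynomial
in the light times and their derivatives, with $j$ derivatives in each term.
We call $j$ the {\it order} of the term. Its {\it degree} is the number of
differentiated factors, which is the power of the flexing amplitude that these
factors carry. For example, $L^2\ddot L$ and $L\dot L^2$ both have order two,
and have degrees one and two.

A loop is of {\it generation} $n$ if all terms of $\Delta_w$ of order below $n$
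vanish identically. We say that it has {\it depth} $k$ if
$D_w=1+O(\epsilon^k)$. By equation (\ref{expand}), generation $n$ is the same
as depth $n+1$. The loops of generation one are those in which each $e$ occurs
as often as $e^{-1}$. We call them {\it balanced}.

As usual, we compute the response to GWs and secondary noises with the light
times held constant. The $D_e$ then become commuting variables $z_e$, and
\begin{equation}
\eta_w=\sum_e Q^w_e(z)\,\eta_e ,
\end{equation}
where the $Q_e^w$ are Laurent polynomials with integer coefficients (the
abelianized Fox derivatives of $w$ \cite{Fox}). Let $z_u$ be the product of the
$z_e^{\pm1}$ along a path $u$. Balanced loops have $z_u=1$. Hence, for balanced
loops $x,y$ and any loop $a$, equation (\ref{path}) gives
\begin{equation}
Q^{xy}=Q^x+Q^y,\qquad Q^{x^{-1}}=-Q^x,\qquad Q^{axa^{-1}}=z_aQ^x .
\label{add}
\end{equation}
We call a loop {\it responsive} if some $Q^w_e(z,\ldots,z)$ is not identically
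zero, that is, if the combination does not vanish for an equilateral array. A
condition of this kind is essential. Nested commutators give loops of depth $n$
with $O(n^{1.45})$ links \cite{ET}, but by equation (\ref{add}) a commutator of
balanced loops has no response at all.

Consider now the round trips along the two arms at spacecraft 1,
$a=2\,2'$ and $b=3'\,3$. A two-beam combination $\eta_u-\eta_v$ corresponds to
the loop $uv^{-1}$; the two differ only in that the loop shifts the second beam
by the small mismatch. The unequal-arm Michelson combination $X$ is the loop
$ab(ba)^{-1}$. It has 8 links and depth 2, and it is responsive, since
\begin{equation}
X=(1-z_b)\,\eta_a-(1-z_a)\,\eta_b
\label{X}
\end{equation}
for a stationary array. The combination $X_1$ is the loop $abba(baab)^{-1}$.
It has 16 links, depth 3 and response $(1-z_az_b)X$.

Let $x$ be any loop of depth $k\ge2$, with $|x|\ge2|a|$. Choose a nonzero
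polynomial
\begin{equation}
f(z)=\sum_{i=0}^{m-1}f_iz^i,\qquad f_i\in\{0,\pm1\},\qquad
(1-z)^r \mbox{ divides } f(z).
\label{f}
\end{equation}
For a positive integer $\lambda$ we define the {\it sweep}
\begin{equation}
S_\lambda=x^{\lambda f_0}\,a\,x^{\lambda f_1}\,a\cdots
a\,x^{\lambda f_{m-1}}\,a^{-(m-1)} .
\label{sweep}
\end{equation}
The synthesized beam bounces along one arm. At each return it traverses $x$
forward, backward or not at all, and at the end it retraces its bounces. By
counting letters, and by equation (\ref{add}),
\begin{equation}
|S_\lambda|\le2\lambda m|x|,\qquad Q^{S_\lambda}=\lambda f(z_a)\,Q^x .
\label{sweepQ}
\end{equation}

To find the mismatch, put $Y=\log D_x=O(\epsilon^k)$ and
$\sigma Z=D_aZD_a^{-1}$. Then
\begin{equation}
D_{S_\lambda}=\prod_{i=0}^{m-1}\exp(\lambda f_i\,\sigma^iY),\qquad
\log D_{S_\lambda}=\lambda f(\sigma)Y+\sum_{j\ge2}\lambda^jE_j .
\label{logS}
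\end{equation}
Here $E_j$ is independent of $\lambda$, and is a linear combination of products
of $j$ of the operators $\sigma^iY$. We call such an expression
{\it $j$-fold}. Since
$(\sigma-1)Z=[D_a-1,Z]\,D_a^{-1}$ and $D_a-1=O(\epsilon)$, each factor
$\sigma-1$ supplies a power of $\epsilon$. Therefore
\begin{equation}
f(\sigma)Y=O(\epsilon^{k+r}),
\label{lin}
\end{equation}
while every $j$-fold expression is $O(\epsilon^{jk})$. The sweep thus has depth
$\min(k+r,2k)$, and the choice $r=k$ doubles the depth.

This already gives short explicit combinations. Let $x$ be the loop of $X_1$,
and take $f=(1-z)(1-z^2)(1-z^3)$. The sweep
\begin{equation}
x\,a\,x^{-1}a\,x^{-1}a^2\,x\,a\,x\,a\,x^{-1}a^{-6}
\label{gen5}
\end{equation}
has depth 6, so it is of generation 5, and it has $6\cdot16+24=120$ links.
Longer polynomials come from the Prouhet--Tarry--Escott problem \cite{BLP}. The
sets $\{0,5,6,16,17,22\}$ and $\{1,2,10,12,20,21\}$ have equal power sums
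through the fifth power. Putting $f_i=1$ on the first and $f_i=-1$ on the second
gives $r=6$. Sweeping the loop (\ref{gen5}) with this $f$ gives generation 11
with $12\cdot120+88=1528$ links, where the construction of \cite{TD} has 8192.

For every $r\ge2$ there is a polynomial (\ref{f}) with
\begin{equation}
m=m(r)\equiv\lceil4r^2\log_2r\rceil .
\label{m}
\end{equation}
The argument is classical \cite{BP,BEK}. To each subset $J$ of
$\{0,\ldots,m-1\}$ assign the $r$ integers $\sum_{i\in J}\binom{i}{j}$,
$0\le j<r$. The $j$th takes at most $(m+1)^{j+1}$ values. Since $m+1\le r^5$
and $r(r+1)/2\le3r^2/4$, the number of possible lists is at most
$r^{15r^2/4}<2^m$. Two different subsets therefore have the same list. The
difference of their indicator functions gives a nonzero $f$ whose first $r$
Taylor coefficients at $z=1$ vanish.

A single sweep cannot do more than double the depth, because of the terms $E_j$.
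We remove these by Richardson extrapolation in $\lambda$, in the spirit of the
composition methods for product formulas \cite{Su,Yo}. Let $\Lambda_q$ be the
least common multiple of $1,\ldots,q$, and define the integers
\begin{equation}
g_\mu=(-1)^{\mu-1}\frac{\Lambda_q}{\mu}\binom{q}{\mu},\qquad \mu=1,\ldots,q .
\end{equation}
The $q$th difference of a polynomial of degree below $q$ is zero, and
$\Lambda_q<3^q$ \cite{Ha}. Hence
\begin{equation}
\sum_\mu g_\mu\mu=\Lambda_q,\qquad
\sum_\mu g_\mu\mu^j=0\quad(2\le j\le q),\qquad
\sum_\mu|g_\mu|\,\mu<6^q .
\label{g}
\end{equation}
For $d=2,4,8,\ldots$ we define loops $W^{(d)}_\lambda$ recursively:
\begin{equation}
W^{(2)}_\lambda=S_\lambda,\qquad
W^{(2d)}_\lambda=\prod_{\mu=1}^{2d}\left(W^{(d)}_{\lambda\mu}\right)^{g_\mu},
\label{W}
\end{equation}
with the weights for $q=2d$ and the factors in order of increasing $\mu$. The
exponents are integers, so these are again loops in the sense of equation
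(\ref{path}). They satisfy
\begin{equation}
\log D_{W^{(d)}_\lambda}=\sum_{j\ge d}\lambda^jE^{(d)}_j+O(\epsilon^{k+r}),
\label{logW}
\end{equation}
where $E_j^{(d)}$ is $j$-fold and independent of $\lambda$.

For $d=2$ this follows from equations (\ref{logS}) and (\ref{lin}). Suppose that
it holds for $d$, and discard all terms $O(\epsilon^{k+r})$. By the
Baker--Campbell--Hausdorff formula, the logarithm of the operator of
$W^{(2d)}_\lambda$ is
\begin{equation}
\sum_{j\ge d}\lambda^j\Big(\sum_\mu g_\mu\mu^j\Big)E^{(d)}_j
+\mbox{commutators}.
\end{equation}
The terms of the sum with $d\le j<2d$ vanish by equation (\ref{g}). Each
commutator contains at least two of the $E_j^{(d)}$, and so is at least
$2d$-fold. Every $j$-fold term still carries the factor $\lambda^j$. This proves
equation (\ref{logW}) for $2d$.

The same induction, using equations (\ref{add}), (\ref{sweepQ}) and (\ref{g}),
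gives $|W_\lambda^{(d)}|\le2\lambda\,6^{2d-4}m|x|$ and
$Q^{W^{(d)}_\lambda}=\lambda K_df(z_a)Q^x$. Here $K_2=1$ and
$K_{2d}=\Lambda_{2d}K_d$. Writing $W=W_1^{(d)}$, we have shown that
\begin{equation}
W \mbox{ has depth } \min(k+r,\,dk),\qquad
|W|\le36^d\,m\,|x|,\qquad Q^W=K_d\,f(z_a)\,Q^x .
\label{step}
\end{equation}
The depth can thus be multiplied by $d$ while the large factor $m$ is paid only
once. Repeated sweeps would pay such a factor $\log_2d$ times.

We now iterate. Let $x_0$ be the loop of $X$, and fix a power of two $d$. Obtain
$x_i$ from $x_{i-1}$ by equation (\ref{step}), with $r=2d^i$ and $m=m(r)$. Then
$x_i$ has depth $2d^i$. It is of generation $n$ at the first index $I$ with
$2d^I\ge n+1$, and $I\le1+\ln n/\ln d$. By equation (\ref{m}),
$\ln m(r)=2\ln r+\ln\ln r+O(1)$. For $d\le n$ we therefore have
\begin{eqnarray}
\ln|x_I| &\le& \ln|x_0|+\sum_{i=1}^{I}\left[d\ln36+\ln m(2d^i)\right]
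\nonumber\\
&\le& I(I+1)\ln d+O\big(I\,(d+\ln\ln n)\big).
\end{eqnarray}
Take $d$ to be the largest power of two not exceeding $\ln n/\ln\ln n$. The
first term is then $(1+o(1))\ln^2n/\ln\ln n$, and the second is
$O(\ln^2n/(\ln\ln n)^2)$. This proves equation (\ref{main}).

The response of $x_I$ is $F(z_a)X$, where $F$ is the product of the nonzero
polynomials $K_df$ from the $I$ stages. The loop is therefore responsive. At
angular frequency $\omega$, the GW signal and the secondary noises in $X$ are
both multiplied by $F(\exp[-i\omega(L_2+L_{2'})])$. Away from the isolated zeros
of this factor, the stationary-array sensitivity is exactly that of $X$. The
string $x_I$ depends only on $n$, and not on the orbits.

For comparison, Dud\'{\i}k and Schulman \cite{DS} proved that there are two
different binary strings $U,V$, of a common length $\exp[O(\ln^2n)]$, in which
every string of length at most $n$ occurs equally often as a subsequence. Take
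the two letters to be $a$ and $b$, and expand $D_U$ and $D_V$ in $D_a-1$ and
$D_b-1$. The coefficients are the subsequence counts, so
$D_U-D_V=O(\epsilon^{n+1})$. Their bound is still the best known for strings
without inverse letters \cite{NP}. Our result does not improve it in that
setting, since equation (\ref{W}) passes repeatedly through the same interval of
time.

The number of links also controls the size of the remainder. Suppose that the
$L_e$ are analytic, and bounded in modulus by $L$, on the closed complex disc of
radius $t_*$ about $t$. Then a loop of generation $n$ with $N<t_*/L$ links has
\begin{equation}
|\Delta_w(t)|\le t_*\,(NL/t_*)^{n+1}.
\label{rem}
\end{equation}
To see this, replace each $L_e$ by $\theta L_e$, with $\theta$ complex and
$|\theta|<t_*/(NL)$. Each letter changes the time by at most $|\theta|L$, so the
path stays in the disc. For an inverse letter, Rouch\'e's theorem gives a unique
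advanced time in the disc, analytic in $\theta$. The total delay is thus
analytic in $\theta$ and bounded by $t_*$. By equation (\ref{expand}), with
$\theta$ in the role of $\epsilon$, it has a zero of order at least $n+1$ at
$\theta=0$. Schwarz's lemma at $\theta=1$ gives equation (\ref{rem}).

We turn next to constant rates $\dot L_e$, the case for which $X_1$ was
designed. Here the mismatch can be found exactly. Give the variables $z_e$ the
numerical values $z_e=1/(1-\dot L_e)$. Then $1-\dot\Delta_v=1/z_v$ for every
path $v$, and so
\begin{equation}
\Delta_{uv}(t)=\Delta_u(t)+\Delta_v(t-\Delta_u(t))
=\Delta_u(t)/z_v+\Delta_v(t).
\end{equation}
The quantity $G_w=z_w\Delta_w$ therefore obeys $G_{uv}=G_u+z_uG_v$. This is the
rule (\ref{path}) for $\eta_w$, with $z_e$ in place of $D_e$ and $z_eL_e$ in
place of $\eta_e$. For a balanced loop it follows that
\begin{equation}
\Delta_w(t)=\sum_eQ^w_e(z)\,z_eL_e(t).
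\label{exact}
\end{equation}
In words, the mismatch is determined by the stationary transfer functions,
evaluated at the Doppler factors.

Apply equation (\ref{step}) just once, to $x_0$, with $r=n\ge2$. The resulting
loop $W$ is responsive, and
\begin{equation}
|W|\le8\cdot36^d\,\lceil4n^2\log_2n\rceil .
\label{upper}
\end{equation}
For constant rates equation (\ref{exact}) gives
$\Delta_W=K_df(z_a)\Delta_{x_0}$. Since $z_a-1$ is of first order in the rates,
every term of order below $n$ that contains only first derivatives is canceled.

The same loop cancels every term of order below $n$ and degree below $d$,
whatever derivatives it contains. Indeed, differentiating a term never lowers
its degree, so degrees at least add when operators are multiplied. All terms of
$D_{x_0}-1$ have degree at least one, because $x_0$ is balanced, and the same is
then true of each $\sigma^iY$. A $j$-fold expression therefore has degree at
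least $j$, and the assertion follows from equation (\ref{logW}).

The exponent 2 in equation (\ref{upper}) cannot be lowered. Let $w$ be any
responsive loop with $N$ links, using any of the six beams, which cancels all
terms of order below $n\ge2$ for constant rates. Then
\begin{equation}
N\ln^2(2N)\ge2(n-1)^2 .
\label{lower}
\end{equation}
To prove this, note first that $w$ is balanced. The $L_e$ and $\dot L_e$ in
equation (\ref{exact}) are independent, so every $Q_e^w$ vanishes to order $n$
at $z=(1,\ldots,1)$. Choose $e$ with $Q_e^w(z,\ldots,z)\not\equiv0$, and write
this function as a power of $z$ times $\sum_{j=0}^MP_jz^j$, with
$P_0P_M\ne0$. The $P_j$ are integers with $\sum|P_j|\le N$. Also $1\le M\le N/2$,
because the loop has $N/2$ delays and $N/2$ advancements.

We now use a standard Chebyshev argument (see, e.g., \cite{BEK}). The zero of
order $n$ implies that $\sum_jP_jR(j)=0$ for every polynomial $R$ of degree
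below $n$. Take $R(j)=T_{n-1}(1+2(1-j)/M)$, where $T_{n-1}$ is the Chebyshev
polynomial. Since $|R(j)|\le1$ for $1\le j\le M$,
\begin{equation}
N\ge|P_0|\,R(0)\ge\tfrac12\big(1+2/\sqrt M\big)^{n-1}
\ge\tfrac12\exp\big[(n-1)/\sqrt M\big],
\end{equation}
which gives equation (\ref{lower}). By equations (\ref{upper}) and
(\ref{lower}), the shortest responsive loop for constant rates has $n^{2+o(1)}$
links. This remains true if we also require cancellation of all terms of order
below $n$ and degree below $d$, for any fixed $d$ or even for $d=o(\ln n)$.

For freely falling spacecraft, polynomially many links cancel the terms of every
degree, and two beams with no advancements suffice. Let the positions
${\bf r}_i(\xi)$ follow arbitrary noncolliding Keplerian orbits about a common
mass, with light traveling in flat space. We use units in which the
gravitational parameter is 1 and the speed of light is $1/\epsilon$. Light
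received at spacecraft $i$ at time $\xi$ left $j$ at the time
$\xi'=\xi-\epsilon|{\bf r}_i(\xi)-{\bf r}_j(\xi')|$. Lagrange's inversion
formula gives
\begin{equation}
D_e\Psi=\Psi+\sum_{k\ge1}\frac{(-\epsilon)^k}{k!}\,
\partial_{\xi'}^{\,k-1}\Big[\Psi'(\xi')\,
|{\bf r}_i(\xi)-{\bf r}_j(\xi')|^k\Big]_{\xi'=\xi} .
\label{lag}
\end{equation}
Consider the 27 quantities consisting of the components of ${\bf r}_i$ and
${\bf r}_i'$, the $|{\bf r}_i|^{-1}$, and the $|{\bf r}_i-{\bf r}_j|^{\pm1}$. By
Newton's equations, the rate of change of each, due to the motion of any one
spacecraft, is an integer polynomial of degree at most 5 in these quantities.

The coefficient of $\epsilon^k/k!$ in equation (\ref{lag}) involves $k$
differentiations and $k$ distance factors. It therefore maps integer polynomials
to integer polynomials, and raises the polynomial degree by at most $5k$. As
long as this degree stays at most $5n$, it multiplies the sum of the absolute
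values of the coefficients by at most $(Cn)^k$, where $C$ is an absolute
constant. For a beam $U$ made of $N$ delays, the coefficient of $\epsilon^k/k!$
in $D_U$ is a sum of products of these operators, with multinomial weights that
add up to $N^k$. Hence, for $1\le k\le n$, the corresponding coefficient in
$D_U\xi$ is an integer polynomial of degree at most $5n$, with coefficients
bounded by $(CnN)^n$.

Now let $U$ range over the $2^m$ strings of $m$ round trips $a$ or $b$. Record
for each its number of $a$'s and these $n$ polynomials, which have at most
$n(5n+1)^{27}$ coefficients. There are $\exp[O(n^{29}\ln(nm))]$ possible
records. For some
\begin{equation}
m=O(n^{29}\ln n),
\label{kep}
\end{equation}
two different strings $U,V$ must therefore share a record. Then
$D_U\xi-D_V\xi=O(\epsilon^{n+1})$, so $\eta_U-\eta_V$ is of generation $n$ on
all Keplerian orbits at once. We have not tried to minimize the exponent.

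For a stationary array, write $\eta_U-\eta_V=Q_a\eta_a+Q_b\eta_b$, where $Q_a$
and $Q_b$ are polynomials in $z_a,z_b$. Telescoping gives
$Q_a(z_a-1)+Q_b(z_b-1)=z_U-z_V=0$, so the combination is a polynomial multiple
of (\ref{X}). When $z_a=z_b$, the coefficient of $z_a^{j-1}$ in $Q_a$ is $\pm1$
at each position $j$ where $U$ and $V$ differ. The combination is thus
responsive, and again has the sensitivity of $X$.

The Sagnac combinations need no new argument. Let $a=2\,1\,3$ and
$b=3'\,1'\,2'$ be the two circuits of the array. Then $x_0=ab(ba)^{-1}$ is the
loop of $\alpha_1$. It retains a term of first order in the velocities
\cite{STEA}, but it is balanced and responsive, and $|x_0|\ge2|a|$. Equations
(\ref{main}) and (\ref{kep}), and equation (\ref{upper}) with 12 in place of 8,
therefore hold for combinations with the sensitivity of $\alpha_1$. Those based
at the other two spacecraft follow by relabeling.

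We have not determined whether polynomially many links suffice for completely
arbitrary motion. The least number lies between the bounds (\ref{lower}) and
(\ref{main}). At high order the polynomials $f$, and the Keplerian strings, are
shown to exist by counting and are not given by a formula. We have also assumed
exact knowledge of the light times. Second-generation TDI is adequate for LISA's
planned orbits, and higher generations are of interest mainly for arrays that
flex more rapidly \cite{TD}. An application to such an array would require a
study of ranging and interpolation errors, and of the corrections to the
stationary response near the zeros of $F$.

\end{document}
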